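# Currents tangent to a distribution: commutators of all orders and sharp boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberti, Massaccesi and Stepanov proved that a normal current tangent to a distribution $V$ is spread over at least as many dimensions as $V$ and its first commutators span. They conjectured the same for commutators of all orders. We prove this conjecture in a stronger form. We also show that normality can be weakened: for smooth $V$, commutators of length $m$ are detected as soon as the boundary is bounded on $\frac1m$-Hölder forms, and this exponent is optimal for every $m$. For $C^1$ distributions we obtain a Frobenius theorem for rectifiable currents with fractional boundary, including the endpoint exponent.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, let $m\ge2$, and let $V$ be a distribution of $k$-planes of class $C^{m-1}$ on $\Omega$. Given a local frame $X_1,\dots,X_k$ of class $C^{m-1}$, let $V^m(x)$ be the span at $x$ of the brackets $[X_{i_1},[X_{i_2},\dots,X_{i_p}]]$ of length $1\le p\le m$. By the Leibniz rule this does not depend on the frame. For $k\le d\le n$ define the open set
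$$\Omega_{m,d}=\{x:\dim V^m(x)\ge d\}.$$
The non-involutivity set is $N(V)=\Omega_{2,k+1}$. For smooth $V$ put $\overline V=\bigcup_mV^m$.

Throughout, $T$ is a $k$-current of finite mass in $\Omega$, with mass measure $\|T\|$. It is *tangent to $V$* if its orienting $k$-vector spans $V$ at $\|T\|$-a.e. point. No orientation is prescribed. We write $\mathcal H^d$ and $\mathcal I^d$ for the Hausdorff and integral-geometric measures.

### Previous results

The main theorem of [AMS] (Theorem 1.3(ii),(iii)) states that, if $V\in C^1$ and $T$ is normal and tangent to $V$, then
$$\|T\|\llcorner\Omega_{2,d}\ll\mathcal I^d,\qquad \|\partial T\|\llcorner\Omega_{2,d}\ll\mathcal H^{d-1}.$$
In [AMS, §1.10] it is conjectured that $V^2$ can be replaced by $\overline V$ in both assertions.

The later results on higher commutators that I know of assume $\overline V=\mathbb R^n$. In Carnot groups, $\|T\|\ll\mathcal L^n$ follows from the hypoelliptic versions [DMMPR, DGMV] of the De Philippis–Rindler theorem [DR]. Alberti, Massaccesi and Merlo [AMM, Theorem 1.2.1] announced $\|T\|\ll\mathcal L^n$ for smooth bracket-generating $V$, assuming $\mathbf M(\Phi_{t\#}T-T)\lesssim|t|^\alpha$ for flows $\Phi$ tangent to $V$.

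For $C^1$ distributions, [AMM, §1.1] proves that a tangency set inside $N(V)$ is null if its indicator is in $W^{s,1}$ with $s>\frac12$, and gives counterexamples for $s<\frac12$. The case $s=\frac12$ is left open. Question (Q) of [AMM, §1.2] asks for an analogue for rectifiable currents with boundary of "fractional regularity $s>\frac12$", a notion left to be defined.

### New results

A finite positive measure is *$d$-rectifiable* if it is $\ll\mathcal H^d$ and is concentrated on countably many $d$-dimensional $C^1$ submanifolds. It is a *$d$-superposition* if it is an integral $\int\lambda_a\,d\pi(a)$ of $d$-rectifiable measures.

A $d$-superposition vanishes on every purely $d$-unrectifiable Borel set. Since $\mathcal I^d=\mathcal H^d$ on rectifiable sets, it is in particular $\ll\mathcal I^d$.

**Theorem 1.** *Let $V\in C^{m-1}$ and let $T$ be normal and tangent to $V$. Then:*

1. *$\|T\|\llcorner\Omega_{m,d}$ is a $d$-superposition, hence $\ll\mathcal I^d$;*
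2. *$\|\partial T\|\llcorner\Omega_{m,d}\ll\mathcal H^{d-1}$.*

*Assertion 1 remains true if normality is replaced by the condition that $\mathbf M(\Phi_{t\#}T-T)\to0$ as $t\to0$, for the flow $\Phi$ of every $C^1_c$ field tangent to $V$.*

Since $\{\dim\overline V\ge d\}=\bigcup_m\Omega_{m,d}$, this proves both parts of the conjecture. The superposition conclusion strengthens [AMS] already for $m=2$. The last sentence removes both the bracket-generating hypothesis and the rate from the theorem announced in [AMM].

For $0<\beta<1$ let $\|\cdot\|_\beta$ be the $C^{0,\beta}$ norm. We say that $\partial T$ has *order $\beta$* if, for each compact $K\subset\Omega$,
$$|T(\mathrm d\omega)|\le C_K\|\omega\|_\beta\quad\text{for all smooth }\omega\text{ supported in }K.$$
Normal currents satisfy this for every $\beta$.

**Theorem 2.** *Let $V\in C^{m-1}$, let $T$ be tangent to $V$, and let $\partial T$ have order $1/m$. Then:*

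1. *$\|T\|\llcorner\Omega_{m,d}\ll\mathcal H^\alpha$ for every $\alpha<d$.*
2. *If the derivatives of $V$ of order $m-1$ are locally Dini continuous (for instance Hölder), then $\|T\|\llcorner\Omega_{m,d}$ is a superposition of $d$-rectifiable measures whose tangent planes lie in $V^m$. In particular it is $\ll\mathcal I^d$.*

I do not know whether the Dini condition in assertion 2 is necessary.

**Corollary 3.** *Let $V\in C^1$.*

1. *Suppose that $T$ is tangent to $V$, that $\partial T$ has order $\frac12$, and that $\|T\|$ is concentrated on a set of Hausdorff dimension less than $k+1$ (for instance, $T$ is rectifiable). Then $\operatorname{spt}T\cap N(V)=\emptyset$.*
2. *Let $F(t)=(t,f(t))$ parametrize a Lipschitz graph in $\Omega$ over an open set $A\subset\mathbb R^k$. Suppose $1_E\in W^{1/2,1}_{\rm loc}(A)$ and $DF(t)\mathbb R^k=V(F(t))$ for a.e. $t\in E$. Then $\mathcal H^k(F(E)\cap N(V))=0$.*

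A multiplicity in $W^{s,1}$ produces a boundary of order $1-s$ (see §4.4). With this meaning of fractional regularity, assertion 1 answers (Q), even for $s=\frac12$. Assertion 2 settles the endpoint $s=\frac12$ for tangency sets in Lipschitz surfaces.

**Theorem 4 (sharpness).**

1. *For every $m\ge2$ there are a polynomial distribution of $2$-planes on $\mathbb R^{m+1}$ with $V^m=\mathbb R^{m+1}$, and a current $T\ne0$ tangent to it, such that $\partial T$ has order $\beta$ for every $\beta>1/m$ and $\|T\|$ is $m$-rectifiable.*
2. *There is a normal current tangent to the Heisenberg distribution on $\mathbb R^3$ such that $\|\partial T\|$ charges a compact $\mathcal I^2$-null set.*

Thus the exponent $1/m$ in Theorem 2 cannot be increased, and $\mathcal H^{d-1}$ in Theorem 1 cannot be replaced by $\mathcal I^{d-1}$.

The proofs use neither [DR] nor decomposability bundles.

## 2. The local model

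We write $\|\lambda\|$ for the total variation norm of a scalar measure, and $[X,Y]=DY\,X-DX\,Y$.

Multiplying by a density and taking countable sums preserve $d$-superpositions, together with any constraint on their tangent planes. Hence:

**(S)** A finite positive measure that is absolutely continuous with respect to a countable sum of $d$-superpositions is a $d$-superposition.

In particular Theorems 1 and 2 are local. In a small ball, after a rotation, $V$ has a frame $X_i=\partial_i+\sum_{l>k}a_{il}\partial_l$ with the same regularity as $V$. There $T=X_1\wedge\dots\wedge X_k\,\mu$, where $\mu$ is a signed measure and $|\mu|$ is equivalent to $\|T\|$. For
$$\omega=(-1)^{i-1}\phi\,\mathrm dx_1\wedge\dots\wedge\widehat{\mathrm dx_i}\wedge\dots\wedge\mathrm dx_k$$
we have $T(\mathrm d\omega)=\int X_i\phi\,d\mu$.

Replace $\mu$ by $\chi\mu$, where $\chi$ is a smooth cutoff, and note that $\chi X_i\phi=X_i(\chi\phi)-\phi X_i\chi$. Then cut off the $X_i$ outside a neighbourhood of $\operatorname{spt}\chi$. We may therefore work on $\mathbb R^n$, with $X_i\in C_c^{m-1}$ and $\mu$ compactly supported, and define $\Omega_{m,d}$ using these fields. If $\partial T$ has order $\beta$, then
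$$\Big|\int X_i\phi\,d\mu\Big|\le C\|\phi\|_\beta\qquad(\phi\in C_c^\infty).\tag{1}$$
If $T$ is normal, the same holds with the supremum norm, so $\lambda_i=\operatorname{div}(X_i\mu)$ is a finite measure.

Let $\Phi^i_t$ be the flow of $X_i$. For a finite measure $\lambda$ and a bounded $\phi\in C^1$,
$$\int\phi\,d(\Phi^i_{t\#}\lambda-\lambda)=\int_0^t\!\!\int X_i(\phi\circ\Phi^i_s)\,d\lambda\,ds.\tag{2}$$
In the normal case this gives
$$\mu-\Phi^i_{t\#}\mu=\int_0^t\Phi^i_{s\#}\lambda_i\,ds.\tag{3}$$

## 3. Proof of Theorem 1

The proof combines two classical ideas: conjugating flows, as in Sussmann's orbit theorem [Su], and averaging, as in Plessner's theorem that a measure which is norm-continuous under translations is absolutely continuous.

A *flow* is a $C^1$ action $\Psi$ of $\mathbb R$ on $\mathbb R^n$. Its generator $\dot\Psi$ is a continuous vector field. A finite measure $\lambda$ is *$\Psi$-continuous* if $\|\Psi_{t\#}\lambda-\lambda\|\to0$ as $t\to0$.

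This property passes to $|\lambda|$, because each $\Psi_t$ is a homeomorphism. It passes to $f|\lambda|$ for $f\in C_c$ by dominated convergence, and for $f\in L^1(|\lambda|)$ by density. So it passes to every finite measure $\ll|\lambda|$.

**Proposition 5.** *If $\lambda\ge0$ is $\Phi^i$-continuous for $i=1,\dots,k$, then $\lambda\llcorner\Omega_{m,d}$ is a $d$-superposition.*

*Proof.* Call a pair $(\Psi,A)$, with $A$ Borel, *admissible* if $\lambda\llcorner A$ is $\Psi$-continuous. Call a vector field $Y$ *spanned* if there are countably many admissible pairs $(\Psi^l,A_l)$ such that
$$Y(x)\in\operatorname{span}\{\dot\Psi^l(x):x\in A_l\}\quad\text{for $\lambda$-a.e. }x.\tag{4}$$
Each $X_i$ is spanned.

*Step 1: if $Y\in C^1$ is spanned, so is $[X_i,Y]$.* Fix $t$, put $g=\Phi^i_t$, and write $g^*Y=(Dg)^{-1}\,Y\circ g$. Choose a Borel set $D_t$ such that $\lambda\llcorner D_t$ is the absolutely continuous part of $\lambda$ with respect to $g^{-1}_\#\lambda$. Then
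$$\lambda(D_t^c)\le\|\lambda-g^{-1}_\#\lambda\|\to0\qquad(t\to0).$$

The measure $g^{-1}_\#(\lambda\llcorner A_l)$ is continuous for the flow $g^{-1}\Psi^lg$, whose generator is $g^*\dot\Psi^l$. Hence the pairs
$$\big(g^{-1}\Psi^lg,\ D_t\cap g^{-1}(A_l)\big)$$
are admissible. For $\lambda$-a.e. $x\in D_t$, condition (4) holds at $g(x)$. So these pairs span $g^*Y$ a.e. on $D_t$.

Choose nonzero $t_j\to0$ with $\sum_j\lambda(D_{t_j}^c)<\infty$, and add the corresponding pairs to the original family. For a.e. $x$, the resulting span contains $Y(x)$ and $(\Phi^i_{t_j})^*Y(x)$ for all large $j$. It therefore contains
$$\lim_j\frac{(\Phi^i_{t_j})^*Y(x)-Y(x)}{t_j}=[X_i,Y](x).$$

*Step 2: averaging.* Brackets of length less than $m$ are $C^1$, so by Step 1 all brackets of length at most $m$ are spanned. By inner regularity, $\lambda$-almost all of $\Omega_{m,d}$ is covered by countably many compact sets $A$ with the following property: $\lambda_A=\lambda\llcorner A$ is continuous for $d$ flows $\Psi^1,\dots,\Psi^d$ whose generators are independent at every point of $A$.

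Put $F(t,x)=\Psi^1_{t_1}\circ\dots\circ\Psi^d_{t_d}(x)$. There is $\delta>0$ such that $F(\cdot,x)$ is an immersion on $I=(-\delta,\delta)^d$ for all $x\in A$. Thus
$$\lambda'=\int_AF(\cdot,x)_\#(\mathcal L^d\llcorner I)\,d\lambda(x)=\int_IF(t,\cdot)_\#\lambda_A\,dt$$
is a $d$-superposition. If $\lambda'(N)=0$, then $F(t,\cdot)_\#\lambda_A(N)=0$ for a.e. $t\in I$. Moreover
$$\|F(t,\cdot)_\#\lambda_A-\lambda_A\|\le\sum_{a=1}^d\|\Psi^a_{t_a\#}\lambda_A-\lambda_A\|\to0\qquad(t\to0),$$
so $\lambda_A(N)=0$. Hence $\lambda_A\ll\lambda'$, and (S) applies. ∎

*Proof of assertion 1.* If $T$ is normal, (3) shows that $\mu$ is $\Phi^i$-continuous.

Under the alternative hypothesis, the mass measure of $\Phi^i_{t\#}T$ converges to $\|T\|$ in norm. It differs from $\Phi^i_{t\#}\|T\|$ by $o(1)$ in norm, because $D\Phi^i_t\to\mathrm{Id}$ uniformly. So $\|T\|$ is $\Phi^i$-continuous.

In both cases Proposition 5 applies to $|\mu|$. ∎

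*Proof of assertion 2.* This step follows the flow argument of [AMS]. Let $K\subset\Omega_{m,d}$ be compact and $\mathcal H^{d-1}$-null, and put $G=\bigcup_{0\le s\le t}\Phi^i_s(K)$. For small $t>0$, the sets $G$ and $\Phi^i_{-t}(G)$ are $\mathcal H^d$-null subsets of $\Omega_{m,d}$, hence $|\mu|$-null. By (3),
$$0=\frac1t\int_0^t\lambda_i\big(\Phi^i_{-s}(G)\big)\,ds.$$
Each set $\Phi^i_{-s}(G)$ contains $K$ and lies within distance $Ct$ of $K$. Letting $t\to0$ gives $\lambda_i(K)=0$. By the Hahn decomposition and inner regularity, $|\lambda_i|\llcorner\Omega_{m,d}\ll\mathcal H^{d-1}$.

Cartan's formula reads
$$\mathrm d\omega(X_1,\dots,X_k)=\sum_i(-1)^{i-1}X_i\big(\omega(X_1,\dots,\widehat{X_i},\dots,X_k)\big)+\omega(w),$$
where $w$ is a continuous $(k-1)$-vector field. It gives $\|\partial T\|\ll|\mu|+\sum_i|\lambda_i|$ in the interior of $\{\chi=1\}$, which completes the proof. ∎

## 4. Proof of Theorem 2

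Put $\beta=1/m$ and assume (1). Let
$$\Delta_j(x,y)=\min\{1,2^j|x-y|\},$$
and let $W_j$ be the optimal transport distance between probability measures for the cost $\Delta_j$.

We first replace $\mu$ by positive measures that are almost invariant under the flows, with summable errors. We then construct random $d$-dimensional surfaces having these measures as their averages. The principle that summable transport errors yield rectifiability appears, in a different setting, in [ADT].

### 4.1. Reduction to positive measures

Condition (1) may rely on cancellations in $\mu$, so we cannot simply pass to $|\mu|$.

**Proposition 6.** *The measure $|\mu|$ is absolutely continuous with respect to a countable sum of probability measures $\nu$, each of which satisfies*
$$\sum_{j\ge0}a_j<\infty,\qquad a_j:=\max_i\sup_{|t|\le2^{-j/m}}W_j(\Phi^i_{t\#}\nu,\nu).\tag{5}$$

*Proof.* Fix one of the fields $X=X_i$ and write $Lg=\operatorname{div}(gX)$. The measures constructed below do not depend on $i$.

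*Step 1: smoothing.* Let $\kappa\in C_c^\infty(B_1)$ be an even probability density. Put
$$\kappa_j=2^{jn}\kappa(2^j\cdot),\qquad\rho_j=\kappa_j*\kappa_{j+1}*\cdots.$$
Then $\rho_j=2^{jn}\rho_0(2^j\cdot)$ is an even, smooth, compactly supported probability density, and $\rho_j=\kappa_j*\rho_{j+1}$.

Let $\psi_j\in C_c$ with $|\psi_j|\le1$. The functions $\sum_{j=0}^N2^{-j\beta}\rho_j*\psi_j$ are uniformly bounded in $C^{0,\beta}$, because $\sum_j2^{-j\beta}\min\{1,2^jr\}\le Cr^\beta$. Testing (1) with them gives
$$\sum_j2^{-j\beta}\|\rho_j*L\mu\|_1<\infty.$$
Put $f_j=\rho_j*\mu$. The Friedrichs commutator
$$(Lf_j-\rho_j*L\mu)(x)=\int\big[(X(x)-X(y))\cdot\nabla\rho_j(x-y)+\operatorname{div}X(x)\,\rho_j(x-y)\big]\,d\mu(y)$$
is bounded in $L^1$, uniformly in $j$.

Let $\gamma$ be a Gaussian density, and set
$$\bar\mu=|\mu|+\gamma\mathcal L^n,\qquad h_j=|f_j|+\rho_j*\gamma,\qquad H_j=\kappa_j*h_{j+1}.$$
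The functions $h_j$ are positive and locally Lipschitz, with $h_j\le H_j$ and $h_j\le\rho_j*\bar\mu$. By lower semicontinuity of the total variation, $\int h_j\to\|\bar\mu\|$. Since $\big|L|f_j|\big|\le|Lf_j|$ a.e., we also have
$$\sum_j2^{-j\beta}\|Lh_j\|_1<\infty.\tag{6}$$

*Step 2: construction.* Fix $J$ and put $g_J=h_J$. For $j\ge J$ define
$$q_j=\frac{g_j}{H_j},\qquad p_j(x,y)=\kappa_j(x-y)h_{j+1}(y),\qquad\pi_j(x,y)=q_j(x)p_j(x,y),$$
and $g_{j+1}=(\kappa_j*q_j)\,h_{j+1}$. By induction these functions are locally Lipschitz, with $0\le g_j\le h_j$ and $0\le q_j\le1$.

The density $\pi_j$ has marginals $g_j$ and $g_{j+1}$, and is supported in $\{|x-y|\le2^{-j}\}$. Hence $g_j\mathcal L^n$ converges narrowly to a measure $\nu_J\le\bar\mu$ of mass $\int h_J$. It follows that $\|\bar\mu-\nu_J\|\to0$, so $|\mu|\ll\sum_J\nu_J$.

*Step 3: derivative bounds.* For a function $p(x,y)$ put
$$\mathbb Lp=\operatorname{div}_x(pX(x))+\operatorname{div}_y(pX(y)).$$
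Then
$$\mathbb Lp_j=\kappa_j(x-y)Lh_{j+1}(y)+\big[(X(x)-X(y))\cdot\nabla\kappa_j(x-y)+\operatorname{div}X(x)\,\kappa_j(x-y)\big]h_{j+1}(y),$$
so $b_j:=\|\mathbb Lp_j\|_1\le\|Lh_{j+1}\|_1+C$.

Put $B_j=\|\mathbb L\pi_j\|_1$. Taking marginals gives $\|LH_j\|_1\le b_j$ and $\|Lg_{j+1}\|_1\le B_j$. Moreover
$$\mathbb L\pi_j=q_j\,\mathbb Lp_j+(Xq_j)\,p_j,\qquad H_j\,Xq_j=Lg_j-q_j\,LH_j.$$
Therefore $B_j\le\|Lg_j\|_1+2b_j$, and by induction $B_j\le\|Lh_J\|_1+2\sum_{l=J}^jb_l$. With (6) this gives
$$\sum_{j\ge J}2^{-j\beta}B_j<\infty.$$

*Step 4: almost invariance.* Let $\phi\in C^1$ with $|\phi|\le1$ and $|\nabla\phi|\le2^l$. Integration by parts gives
$$\int X\phi\,(g_{j+1}-g_j)=\iint\big(X\phi(y)-X\phi(x)\big)\pi_j=-\iint\big(\phi(y)-\phi(x)\big)\,\mathbb L\pi_j.$$
Summing over $j$, we obtain
$$\Big|\int X\phi\,d\nu_J\Big|\le K_l:=\|Lh_J\|_1+2\sum_{j\ge J}B_j\min\{1,2^{l-j}\}.$$
Since $0<\beta<1$, we have $\sum_l2^{-l\beta}\min\{1,2^{l-j}\}\le C2^{-j\beta}$. Hence $\sum_l2^{-l\beta}K_l<\infty$.

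Let $\nu=\nu_J/\|\nu_J\|$. The maps $\Phi^i_s$, $|s|\le1$, are uniformly Lipschitz. By (2) and Kantorovich–Rubinstein duality [Vi, Theorem 1.14],
$$W_l(\Phi^i_{t\#}\nu,\nu)\le C|t|K_l\qquad(|t|\le1).$$
This proves (5). ∎

### 4.2. Commutators of flows

Define the subadditive modulus
$$\varpi(r)=r+\max_i\sup_{|x-y|\le r}|D^{m-1}X_i(x)-D^{m-1}X_i(y)|,$$
and put $\eta_j=\varpi(2^{-j/m})$. Then $\eta_j\to0$. Under the Dini condition $\int_0^1\varpi(r)\,dr/r<\infty$ we have $\sum_j\eta_j<\infty$. Every bracket of length at most $m$ is bounded and has modulus of continuity $C\varpi$.

The next lemma is standard. The Taylor polynomial argument is as in [BBP].

**Lemma 7.** *For every bracket $Z$ of length $p\le m$ there is a composition $\Theta^Z_t$ of a fixed number of maps $\Phi^i_{\pm t}$ such that*
$$|\Theta^Z_t(x)-x-t^pZ(x)|\le Ct^p\varpi(t)\qquad(x\in\mathbb R^n,\ 0<t\le1).$$

*Proof.* Put $\Theta_t^{X_i}=\Phi^i_t$ and
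$$\Theta_t^{[X_i,Y]}=(\Theta_t^Y)^{-1}\circ\Phi^i_{-t}\circ\Theta^Y_t\circ\Phi^i_t.$$
For smooth fields the error is $O(t^{p+1})$, by induction. Indeed, if $Y$ has length $p-1$, the smooth map
$$(s,t)\mapsto(\Theta_t^Y)^{-1}\Phi^i_{-s}\Theta_t^Y\Phi^i_s(x)-x$$
vanishes for $s=0$ and equals $t^{p-1}\big((\Phi^i_s)^*Y-Y\big)(x)+O(|t|^p)$. So it equals
$$st^{p-1}[X_i,Y](x)+O\big(|s||t|^{p-1}(|s|+|t|)\big).$$

In general it suffices to consider small $t$. Replace each $X_i$ by its Taylor polynomial of degree $p-1$ at $x$. This does not change $Z(x)$, and the smooth estimate holds with constants independent of $x$. On $B(x,Ct)$ the fields change by at most $Ct^{p-1}\varpi(t)$. By Gronwall's inequality, $\Theta^Z_t(x)$ changes by at most $Ct^p\varpi(t)$. ∎

### 4.3. Random surfaces

Fix $\nu$ satisfying (5) and brackets $Z_1,\dots,Z_d$ of lengths $p_1,\dots,p_d\le m$. Let $Z(x):\mathbb R^d\to\mathbb R^n$ be the linear map with these columns, and put
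$$U=\{x:Z(x)\text{ is injective}\}.$$
Finitely many such sets cover $\Omega_{m,d}$. By Proposition 6 and (S), it suffices to prove the conclusions of Theorem 2 for $\nu\llcorner U$.

**Couplings.** For $j\ge1$ and $\sigma\in\{0,1\}^d$, let $\Psi_{j,\sigma}$ be the composition of the maps $\Theta^{Z_a}_{2^{-j/p_a}}$ with $\sigma_a=1$. By Lemma 7,
$$|\Psi_{j,\sigma}(x)-x-2^{-j}Z(x)\sigma|\le C2^{-j}\eta_j.\tag{7}$$
This map is a composition of boundedly many flows, at times at most $2^{-j/m}$ in absolute value. Also
$$W_j(F_\#G_\#\nu,\nu)\le\max\{1,\operatorname{Lip}F\}\,W_j(G_\#\nu,\nu)+W_j(F_\#\nu,\nu).$$
Hence $W_j(\Psi_{j,\sigma\#}\nu,\nu)\le Ca_j$. Since $\Psi_{j,\sigma}$ is a homeomorphism, there is a probability measure $\Gamma_{j,\sigma}$ on $\mathbb R^n\times\mathbb R^n$, with both marginals $\nu$, such that
$$\int\Delta_j(\Psi_{j,\sigma}(x),y)\,d\Gamma_{j,\sigma}(x,y)\le Ca_j.$$

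**A branching process.** Let $Q$ range over the half-open dyadic subcubes of $I=[0,1)^d$, and let $c_Q$ be the lower corner of $Q$. We define random points $x_Q\in\mathbb R^n$ as follows. The point $x_I$ has law $\nu$. If $Q$ has generation $j$, parent $Q'$, and $c_Q=c_{Q'}+2^{-j}\sigma$, draw $x_Q$ from the conditional law of $y$ under $\Gamma_{j,\sigma}$ given $x=x_{Q'}$. Then every $x_Q$ has law $\nu$.

For $t\in Q$ put
$$e_j(t)=\Delta_j(\Psi_{j,\sigma}(x_{Q'}),x_Q),\qquad v_j(t)=x_Q+Z(x_Q)(t-c_Q).$$
We write $\nabla v_j=Z(x_Q)$ for the piecewise gradient. By (5), $\mathbb E\sum_j\int_Ie_j<\infty$. So almost surely
$$\sum_j\int_Ie_j\,dt<\infty.\tag{8}$$

On a cube $Q$ where $e_j<1$, estimate (7) gives
$$|x_Q-x_{Q'}-Z(x_{Q'})(c_Q-c_{Q'})|\le C2^{-j}(e_j+\eta_j).$$
In particular $|Z(x_Q)-Z(x_{Q'})|\le C\eta_j$. Therefore
$$2^j|v_j-v_{j-1}|+|\nabla v_j-\nabla v_{j-1}|\le C(e_j+\eta_j)\quad\text{on }\{e_j<1\}.\tag{9}$$

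By (8), $e_j(t)\to0$ for a.e. $t$. So almost surely, for a.e. $t$, the limit $u(t)=\lim_jv_j(t)$ exists, and
$$2^j|u(t)-v_j(t)|\to0,\qquad\nabla v_j(t)\to Z(u(t)).\tag{10}$$
The map $u$ is jointly measurable in the sample and in $t$. It is also the limit of $x_Q$ as $Q$ shrinks to $t$. Since each $x_Q$ has law $\nu$,
$$\nu=\mathbb E\big[u_\#(\mathcal L^d\llcorner I)\big].$$
It remains to fix a sample satisfying (8) and study $\lambda=\big(u_\#(\mathcal L^d\llcorner I)\big)\llcorner U$.

**Proof of assertion 1.** By Egorov's theorem, almost all of $u^{-1}(U)$ is covered by countably many Borel sets $G$ on which the limits (10) are uniform and $|Z(u(t))\xi|\ge2c|\xi|$, for some $c=c(G)>0$.

Fix such a set $G$ and an integer $\ell\ge2$. There is $j_0$ such that, for $j\ge j_0$ and $t,t'\in G$ in the same cube of generation $j$,
$$c|t-t'|\le|u(t)-u(t')|+\tfrac c2\,2^{-j-\ell}.$$
Suppose $\operatorname{diam}B\le\frac c2\,2^{-j-\ell}$. Within each cube of generation $j$, the set $G\cap u^{-1}(B)$ then has diameter at most $2^{-j-\ell}$. So it meets at most $2^d$ subcubes of generation $j+\ell$.

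Iterating this $N$ times gives
$$\operatorname{diam}B\le\tfrac c2\,2^{-j_0-N\ell}\quad\Longrightarrow\quad\mathcal L^d\big(G\cap u^{-1}(B)\big)\le2^{dN(1-\ell)}.$$
Thus $u_\#(\mathcal L^d\llcorner G)(B)\le C(\operatorname{diam}B)^{d(1-1/\ell)}$ for every Borel set $B$. Since $\ell$ is arbitrary, $\lambda\ll\mathcal H^\alpha$ for all $\alpha<d$. Taking expectations gives the same for $\nu\llcorner U$. ∎

**Proof of assertion 2.** Now $\sum_j\eta_j<\infty$. Put
$$w_j=(v_j-v_{j-1})\,1_{\{e_j<1\}}.$$
This map is affine on each cube of generation $j$. Estimating its gradient and its jumps by (9), we get
$$\|w_j\|_{BV}\le C\Big(\int_Ie_j+\eta_j\Big).$$
So for each $J$ the series $u_J=v_J+\sum_{j>J}w_j$ converges in $BV$. The absolutely continuous part of $Du_J$ has density $\nabla u_J=\nabla v_J+\sum_{j>J}\nabla w_j$.

The sets $A_J=\{e_j<1\text{ for all }j>J\}$ cover almost all of $I$. By telescoping and (10), $u_J=u$ and $\nabla u_J=Z(u)$ a.e. on $A_J$.

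A $BV$ map is approximately differentiable a.e., with approximate differential equal to this density [AFP, Theorem 3.83]. By [F, 3.1.16], almost all of $I$ is covered by countably many sets on which $u$ and $Z(u)$ agree with a $C^1$ map and its differential. At the points of $u^{-1}(U)$ these maps are immersions. Hence $\lambda$ is $d$-rectifiable, with tangent plane $Z(x)\mathbb R^d\subset V^m(x)$ at a.e. $x$. Since $\nu\llcorner U=\mathbb E[\lambda]$, the proof is complete. ∎

### 4.4. Proof of Corollary 3

For assertion 1, apply Theorem 2(1) with $m=2$ and $d=k+1$. It gives $\|T\|(N(V))=0$, and $N(V)$ is open.

For assertion 2, take $\chi\in C_c^\infty(A)$ and put $g=\chi1_E$. A compactly supported $g\in W^{s,1}$, $0<s<1$, has the standard decomposition $g=\sum_jg_j$ into differences of successive mollifications, with $g_j\in C_c^\infty(A)$ and
$$\sum_j\big(2^{js}\|g_j\|_1+2^{j(s-1)}\|\nabla g_j\|_1\big)<\infty.$$
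Let $T$ and $T_j$ be the images under $F$ of the $k$-currents on $\mathbb R^k$ with densities $g$ and $g_j$. With $\omega_j=\rho_j*\omega$,
$$|T_j(\mathrm d\omega)|\le|T_j(\mathrm d\omega_j)|+|\partial T_j(\omega-\omega_j)|\le C\big(2^{js}\|g_j\|_1+2^{j(s-1)}\|\nabla g_j\|_1\big)\|\omega\|_{1-s}.$$
So $\partial T$ has order $1-s$. The current $T$ is rectifiable and tangent to $V$. Taking $s=\frac12$ and applying assertion 1 for every $\chi$ gives the claim. ∎

## 5. Proof of Theorem 4

Both examples use the identity
$$\mathrm d\omega(X,Y)=X(\omega(Y))-Y(\omega(X))-\omega([X,Y]).\tag{11}$$

### 5.1. The exponent $1/m$ is optimal

The construction is in the spirit of Alberti's functions with prescribed approximate gradient [Al].

Use coordinates $(x,y,z)$ on $\mathbb R^{m+1}$, with $y=(y_0,\dots,y_{m-2})$. Let $V$ be spanned by
$$X=\partial_x,\qquad Y=Y'+x^{m-1}\partial_z,\qquad\text{where }Y'=\sum_{l=0}^{m-2}x^l\partial_{y_l}.$$
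The fields $X$ and $\operatorname{ad}_X^lY$, $0\le l\le m-1$, are everywhere independent. So $V^m=\mathbb R^{m+1}$.

For $x\in(0,1)$ put $x_j=2^{-j}\lfloor2^jx\rfloor$. For $j\ge1$ define $c_{j,l}(x)$ by the polynomial identity
$$(s-x_{j-1})^{m-1}-(s-x_j)^{m-1}=\sum_{l=0}^{m-2}c_{j,l}(x)s^l.$$
Then $|c_{j,l}|\le C2^{-j}$. With $\{\cdot\}$ denoting the fractional part, define on $R=(0,1)^m$
$$w_j(x,y)=2^{-jm}\Big\{2^{jm}\sum_lc_{j,l}(x)y_l\Big\},\qquad u_N=\sum_{j=1}^Nw_j,\qquad u=\lim_Nu_N.$$
The convergence is uniform. The functions $w_j$ have three properties.

- Along an $X$-line, $w_j$ is a step function with at most $2^j$ jumps, each of size at most $2^{-jm}$.
- Along a $Y'$-line, $w_j$ is piecewise affine with slope $(x-x_{j-1})^{m-1}-(x-x_j)^{m-1}=O(2^{-j(m-1)})$. So it has at most $C2^j$ jumps, each of size $2^{-jm}$.
- Along a $y_l$-line, $w_j$ has variation at most $C2^{-j}$.

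Let $\mu_N$ and $\mu$ be the images of $\mathcal L^m\llcorner R$ under the graph maps of $u_N$ and $u$. By the first and third properties, $u\in BV(R)$. As in §4.3, $\mu$ is therefore $m$-rectifiable.

Between jumps we have $Xu_N=0$ and $Y'u_N=x^{m-1}-(x-x_N)^{m-1}$. Apply the fundamental theorem of calculus to $\phi(x,y,u_N(x,y))$ along $X$-lines and $Y'$-lines, and integrate over the lines. Since $r\mapsto r^\beta$ is subadditive,
$$\Big|\int X\phi\,d\mu_N\Big|+\Big|\int Y\phi\,d\mu_N\Big|\le C\|\phi\|_\beta\Big(1+\sum_j2^j2^{-jm\beta}\Big)+2^{-N}\|\partial_z\phi\|_\infty.$$
For $\beta>1/m$ the series converges. Letting $N\to\infty$ shows that $\mu$ satisfies (1) for $X$ and $Y$. By (11), the boundary of $T=X\wedge Y\,\mu$ has order $\beta$. ∎

### 5.2. A boundary that charges an $\mathcal I^2$-null set

Let $X=\partial_x$ and $Y=\partial_y+x\partial_z$ on $\mathbb R^3$. For a compact set $K$ put
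$$\mathcal F(K)=\iint\mathcal L^2(\Pi_{p,q}K)\,e^{-p^2-q^2}\,dp\,dq,\qquad\Pi_{p,q}(x,y,z)=(y-px,\ z-qx).$$
The functional $\mathcal F$ is continuous along decreasing sequences of compact sets, and $\mathcal F(K)=0$ implies $\mathcal I^2(K)=0$.

Let $R=[0,1]^2$. For $\varphi:R\to[0,1)$ put
$$E(\varphi)=\{(x,y,z):(y,z)\in R,\ -1<x<\varphi(y,z)\}.$$
Call $\varphi$ a *step function* if it equals a constant $c_P$ on each of finitely many disjoint open convex polygons $P$ covering almost all of $R$. In that case put $\Gamma(\varphi)=\bigcup_P\{c_P\}\times\overline P$.

**Claim.** *Given a step function $\varphi$ and $\varepsilon>0$, there is a step function $\varphi'$ with $0\le\varphi'-\varphi\le\varepsilon$ a.e. such that*
$$\mathcal F(\Gamma(\varphi'))<\varepsilon,\qquad\|Y1_{E(\varphi')}-Y1_{E(\varphi)}\|<\varepsilon.$$

*Proof.* Write $s\in[0,1)$ in base $4$ as $s=\sum_{i\ge1}4^{-i}(a_i+2b_i)$, with $a_i,b_i\in\{0,1\}$. Put $h_N(s)=\sum_{i\le N}4^{-i}a_i$, and extend $h_N$ periodically. Let $K_N$ be the closure of its graph over $[0,1)$.

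The set $K_N$ lies within distance $2\cdot4^{-N}$ of
$$\{(a+2b,a):a,b\in\mathcal C\},\qquad\mathcal C=\Big\{\sum_i4^{-i}a_i:a_i\in\{0,1\}\Big\}.$$
This is an invertible linear image of the four-corner Cantor set. Almost all its projections are null, by Besicovitch's theorem [Ma, Theorem 18.1]. Hence
$$\ell_N(\theta):=\mathcal L^1\{s+\theta h:(s,h)\in K_N\}\to0\quad\text{for a.e. }\theta.$$
Also $\ell_N\le1$, because $K_N$ consists of horizontal segments of total length $1$.

Let $0<\delta\le1$. On a polygon $P$ where $\varphi=c$, put
$$\varphi'(y,z)=c+\delta\,h_N\big((z-cy)/\delta\big).$$
Let $(y',z')$ be the image under $\Pi_{p,q}$ of a point in the closure of this piece of graph, and let $\theta=cp-q$. Then
$$z'-cy'=\theta c+\delta(l+s+\theta h),$$
where $(s,h)\in K_N$ and $l$ is one of at most $C/\delta$ integers. Also $y'$ ranges in an interval of length at most $1+|p|$. So the image has area at most $C(1+|p|)\,\ell_N(cp-q)$, independently of $\delta$. By dominated convergence we can fix $N$ so that $\mathcal F(\Gamma(\varphi'))<\varepsilon$ for all $\delta$.

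Up to a null set, $E(\varphi')\setminus E(\varphi)$ is the disjoint union of the polyhedral sets
$$D_P=\{(y,z)\in P,\ c\le x<\varphi'(y,z)\}.$$
The norm $\|Y1_{D_P}\|$ is the integral of $|Y\cdot\mathbf n|$ over the faces of $D_P$, where $\mathbf n$ is the unit normal. There are three kinds of faces.

- Faces on which $x$ is constant contribute nothing.
- Faces over $\partial P$ have total area $O(\delta)$.
- The other faces lie in planes $z-cy=\text{const}$ and have total area $O(4^N)$. On them $|Y\cdot\mathbf n|\le|x-c|\le\delta$.

Taking $\delta$ small proves the claim. ∎

Start from $\varphi_0=0$ and apply the claim repeatedly, with rapidly decreasing values of $\varepsilon$. Note that $\Gamma(\varphi')$ lies within distance $\varepsilon$ of $\Gamma(\varphi)$. We obtain step functions $\varphi_j$ converging in $L^\infty$ to some $\varphi$, and nested compact neighbourhoods $U_j$ of $\Gamma(\varphi_j)$, $j\ge1$, such that
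$$\mathcal F(U_j)<2^{-j},\qquad\sup_j\|Y1_{E(\varphi_j)}\|<\infty.$$
The compact set $\Gamma=\bigcap_jU_j$ is $\mathcal I^2$-null. It carries the image $\lambda$ of $\mathcal L^2\llcorner R$ under $(y,z)\mapsto(\varphi(y,z),y,z)$.

Let $E=E(\varphi)$. Then $Y1_E$ is a finite measure, and
$$X1_E=\mathcal H^2\llcorner(\{-1\}\times R)-\lambda.$$
By (11), the current $T=X\wedge Y\,\mathcal L^3\llcorner E$ has boundary
$$\partial T=X\,(Y1_E)-Y\,(X1_E)-[X,Y]\,\mathcal L^3\llcorner E.$$
So $T$ is normal. The $y$-component of $\partial T$ is $-X1_E$, and therefore $\|\partial T\|(\Gamma)\ge\lambda(\Gamma)=1$. ∎
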